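# Surfaces with $p_g=q=1$ and $K^2=2$: K3 motives and the Tate conjecture in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the transcendental Chow motive of every minimal complex surface with $p_g=q=1$ and $K^2=2$ is isomorphic to that of an explicit elliptic K3 surface. We prove the corresponding statement in every positive characteristic. The Tate conjecture for these surfaces follows over all finitely generated fields, including characteristics 2 and 3, with no ampleness assumption.

## 1. Introduction

Let $E$ be an elliptic curve over an algebraically closed field $k$ of characteristic $p\ge0$. Put $P=\operatorname{Sym}^2E$. Let $D\subset P$ be the curve of divisors containing $0$, let $G$ be the fibre over $0$ of the sum map $\pi:P\to E$, and let $\mathcal L=\mathcal O_P(3D-G)$.

A **BCH surface** is the minimal resolution of a double cover
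$$z^2+gz=f,\qquad g\in H^0(P,\mathcal L),\quad f\in H^0(P,\mathcal L^2),$$
that has at most rational double points. It is minimal, with $p_g=q=1$, $K^2=2$ and $b_2=12$. By Bombieri–Catanese [Ca] and Horikawa [Ho], in characteristic zero these are exactly the minimal surfaces with $p_g=q=1$ and $K^2=2$; see [LL, Theorem 2.1].

### Previous results

- Lewis and Lyons [LL] proved the Tate conjecture and the semisimplicity of $H^2$ in characteristic zero when $K$ is ample. They use a Kuga–Satake correspondence, which they show to be motivated.
- Moonen [Moo, Theorem 9.4] removed the ampleness assumption and proved the Mumford–Tate conjecture for $H^2$, again in characteristic zero.
- Hamacher, Yang and Zhao [HYZ, Theorem B] obtain the Tate conjecture when $K$ is ample and $p$ exceeds an unspecified bound.
- Guo and Yang [GY] give a general criterion that allows rational double points. It requires $p\ge5$ and, among other conditions, that a discriminant be generically reduced modulo $p$. They remark that it applies to this family apart from a few undetermined primes, and leave the verification to the reader.

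### New results

Write $\mathfrak t(S)$ for the transcendental part of the rational Chow motive of a surface $S$ [KMP]. Its realization is the orthogonal complement of the divisor classes in $H^2(S)$.

**Theorem A.** *Let $X$ be a BCH surface over $k$, in any characteristic. At least one of the following holds.*

1. *There are an elliptic K3 surface $Y$ with a section and an isomorphism of Chow motives $\mathfrak t(X)\cong\mathfrak t(Y)$. In particular $\rho(Y)=\rho(X)+10$.*
2. *$p>0$ and $\mathfrak t(X)=0$. In particular $\rho(X)=12$.*

*The same conclusion holds if $X$ is the special fibre of a smooth projective family over a complete mixed characteristic discrete valuation ring whose geometric generic fibre is a BCH surface.*

**Theorem B.** *Let $X$ be a smooth projective surface over a finitely generated field $k_0$ of any characteristic, with $X_{\bar k_0}$ as in Theorem A. Let $\ell\ne\operatorname{char}k_0$.*

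1. *The Galois representation $H^2(X_{\bar k_0},\mathbb Q_\ell(1))$ is semisimple, and its invariants are spanned by divisor classes.*
2. *If $k_0$ is finite, the Tate conjecture holds for $X\times X$ in every codimension.*

**Corollary C.** *Over $\mathbb C$, the Hodge conjectures for $X\times X$ and $Y\times Y$ are equivalent. In particular, the Hodge conjecture holds for $X\times X$ if the transcendental Hodge structure of $X$ has a CM endomorphism field.*

For $p\neq2,3$ the K3 surface is explicit. Write $E$ as $y^2=N(x)=\prod_{i=1}^3(x-e_i)$, and put $\alpha_i=1/N'(e_i)$. Lemma 3.2 identifies the equation of the branch curve with a scalar $\varepsilon$ and three polynomials $m_i(t)$ of degree at most one. For $\{i,j,l\}=\{1,2,3\}$ put
$$L_i=r+e_it+e_je_l,\qquad V_i=L_iL_j+L_iL_l-L_jL_l,$$
$$\Phi=4\kappa^2L_1L_2L_3-2\kappa\sum_i\alpha_im_i(t)V_i+\sum_i\alpha_im_i(t)^2-\varepsilon^2N(t).\tag{1}$$
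This is a plane cubic in $(r,t)$ over $k[\kappa]$. Let $c_4,c_6$ be its usual invariants. Whenever $\mathfrak t(X)\ne0$, and so always in characteristic zero, one can take
$$Y:\quad y^2=x^3-27\kappa^{-2}c_4\,x-54\kappa^{-3}c_6.\tag{2}$$

Morrison [Mor] associated K3 surfaces to surfaces with $p_g=1$ by Hodge theory. To my knowledge, no algebraic correspondence with a K3 surface was known for the general BCH surface. I do not claim that the isomorphism in Theorem A is an isometry. Nor do I prove that every surface with these numerical invariants in characteristic $p$ belongs to one of the two classes in Theorem A.

### Method

A general BCH surface has a pencil of bielliptic curves of genus three. We replace it by another pencil with an isogenous Prym variety, whose total space also has a genus one fibration. This step is suggested by the bigonal construction and Barth's duality [Pa, Ba]. We prove it by a finite Fourier transform, which also covers all degenerate cases. Characteristics 2 and 3 follow by specializing the resulting correspondences.

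## 2. Transcendental motives and Prym varieties

For an integral surface $S$ over a field $K$ and an extension $\Omega/K$, put
$$A(S,\Omega)=\varinjlim_U CH_0(U_\Omega)_{\mathbb Q},$$
where $U$ runs over the nonempty open subsets of $S$. This group depends only on the function field of $S$. An $\Omega$-point that does not lie over the generic point of $S$ has class zero. Base change along an algebraic extension of $\Omega$ is injective, by taking norms.

We use covariant motives. By [KMP, Theorem 7.4.3], for smooth projective surfaces over $k$ the group $\operatorname{Hom}(\mathfrak t(S),\mathfrak t(S'))$ is $CH_2(S\times S')_{\mathbb Q}$ modulo the cycles that fail to dominate one of the factors. This identification respects composition. By localization,
$$\operatorname{Hom}(\mathfrak t(S),\mathfrak t(S'))=A(S',k(S)).\tag{3}$$
The identity is the class of the generic point. Suppose that $\Omega=\overline{k(S)}$ and $\Gamma_\Omega=\sum n_i[y_i]$, with embeddings $y_i:k(S')\to\Omega$. Then
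$$(\Gamma'\circ\Gamma)_\Omega=\sum n_i\,y_i^*\Gamma'.\tag{4}$$

Thus $\mathfrak t$ is a birational invariant, and we also apply it to singular surfaces and to function fields. It vanishes for ruled surfaces. For a finite extension $M\subset M'$, the graph and its transpose make $\mathfrak t(M)$ a summand of $\mathfrak t(M')$. This summand is the invariant part if the extension is Galois, and everything if it is purely inseparable.

In the rest of this section $p\ne2$ and $F=k(t)$. A *pair* $(Z,f)$ is a finite type $F$-scheme $Z$ of dimension at most one together with a unit $f$. Let $\iota$ be the involution of the double cover $Z[\sqrt f]$. We define two objects.

- $\mathfrak t(Z,f)$ is the $\iota$-anti-invariant part of $\bigoplus\mathfrak t(M)$. Here $M$ runs over the function fields of the reduced one-dimensional components of $Z[\sqrt f]$.
- $\operatorname{Pr}(Z,f)$ is the image of $1-\iota$ on $\operatorname{Pic}^0$ of the smooth projective model of those components, formed over the perfect closure of $F$.

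The next lemma is a form of an observation of Kahn [Ka, §3].

**Lemma 2.1.** *If $\operatorname{Pr}(Z,f)$ and $\operatorname{Pr}(Z',f')$ are isogenous, then $\mathfrak t(Z,f)\cong\mathfrak t(Z',f')$. If $\operatorname{Pr}(Z,f)=0$, then $\mathfrak t(Z,f)=0$.*

*Proof.* The smooth curves and the isogeny are defined over a finite purely inseparable extension $F_1/F$. Passing to $F_1$ does not change $\mathfrak t$.

Let $C,C'$ be connected smooth projective curves over $F_1$, with function fields $M,M'$. Weil's theory of correspondences, together with Galois descent, gives
$$\operatorname{Hom}(\operatorname{Pic}^0C,\operatorname{Pic}^0C')_{\mathbb Q}=CH^1(\operatorname{Spec}M\otimes_{F_1}M')_{\mathbb Q}.$$
Composition is again given by (4). Push forward along the closed immersion
$$\operatorname{Spec}M\otimes_{F_1}M'\hookrightarrow\operatorname{Spec}M\otimes_kM'.$$
By (3), this gives a linear map to $\operatorname{Hom}(\mathfrak t(M),\mathfrak t(M'))$. It preserves graphs, and by (4) it preserves composition. Apply these maps to the projectors $(1-\iota)/2$, to the isogeny, and to its rational inverse. ∎

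Let $\chi$ denote the quadratic character of a finite field, with $\chi(0)=0$. Suppose that $(Z,f)$ is spread out over a finitely generated subring $O\subset F$ containing $1/2$. For a homomorphism $O\to\mathbb F_q$, put
$$S_n(Z,f)=\sum_{z\in Z(\mathbb F_{q^n})}\chi(f(z)).$$
Call a sequence *negligible* if it is a bounded sequence plus a finite linear combination of sequences $(\zeta q)^n$, where the $\zeta$ are roots of unity.

**Lemma 2.2.** *Suppose that $S_n(Z,f)-S_n(Z',f')$ is negligible for every homomorphism from $O$ to a finite field. Then $\mathfrak t(Z,f)\cong\mathfrak t(Z',f')$.*

*Proof.* Enlarge $O$ inside the perfect closure of $F$. We may assume that $O$ is normal, that a prime $\ell$ is invertible in it, and that the smooth projective curves spread out to smooth projective families. We may also assume that these families agree with the reduced double covers outside subschemes quasi-finite over $O$.

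By the trace formula, $S_n(Z,f)$ equals $-\operatorname{Tr}(\mathrm{Frob}^n\mid H^1(\operatorname{Pr}(Z,f)))$ up to a negligible sequence. The eigenvalues in this trace have absolute value $\sqrt q$. A sum $\sum a_j\gamma_j^n$ with distinct $\gamma_j$ and all $|\gamma_j|>1$ is bounded only if every $a_j$ vanishes. Hence the two Prym varieties have the same Frobenius polynomial at every closed point of $\operatorname{Spec}O$.

Over a finitely generated field, the rational Tate module of an abelian variety is semisimple and determines the isogeny class (Faltings [FW, Chapter VI], Zarhin [Za]). Chebotarev's theorem therefore shows that the Prym varieties are isogenous. Apply Lemma 2.1. ∎

## 3. Equations for BCH surfaces

**Lemma 3.1.** *In every characteristic, $H^1(P,\mathcal L^n)=0$ for $n\ge1$, and $h^0(P,\mathcal L^2)=7$.*

*Proof.* The surface $P$ is the projective bundle of $\mathcal V=\pi_*\mathcal O(D)$, which has rank two and degree $D^2=1$. The diagonal $\delta:E\to P$ satisfies $\pi\delta=[2]$ and $\deg\delta^*D=2$. So $[2]^*\mathcal V$ is an extension of two line bundles of degree two.

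We have $R\pi_*\mathcal L^n=\operatorname{Sym}^{3n}\mathcal V\otimes\mathcal O(-n\cdot0)$. Its pullback by $[2]$ is filtered by $3n+1$ line bundles of degree $2n>0$. Thus $\pi_*\mathcal L^n$ has no nonzero map to $\mathcal O_E$, and its $H^1$ vanishes by duality. For $n=2$ its degree is $7$. ∎

From now until the end of §4, assume $p\ne2,3$. Completing the square, we take $g=0$. We will use
$$\sum\alpha_i=\sum\alpha_ie_i=0,\qquad\sum\alpha_ie_i^2=1.$$

Choose functions $\xi_i$ on $E$ with $\xi_i(\theta)^2=x(2\theta)-e_i$. They are odd, have simple poles exactly on $E[2]$, and generate $k(E)$. Translations by $E[2]$ act on $(\xi_1,\xi_2,\xi_3)$ by the four even sign changes.

The map
$$\varpi:E\times E\to P,\qquad(\theta,\theta')\mapsto[\theta+\theta']+[\theta-\theta'],$$
is Galois of degree eight. Its group is generated by the diagonal translations by $E[2]$ and by $\theta'\mapsto-\theta'$. Put
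$$x_i=\xi_i(\theta),\quad y_i=\xi_i(\theta'),\quad t=x(2\theta'),\quad t_i=t-e_i=y_i^2,\quad\lambda=\sum\alpha_ix_iy_i.$$
We abbreviate $N=N(t)=t_1t_2t_3$.

**Lemma 3.2.** *Viewed as rational functions, the sections of $\mathcal O_P(6D-2G)$ are exactly*
$$f=\lambda^{-3}\Big(\varepsilon y_1y_2y_3+\sum\alpha_im_i(t)x_iy_i\Big),\qquad\varepsilon\in k,\quad\deg m_i\le1.\tag{5}$$

*Proof.* Let $B_1=E[2]\times E=\varpi^*G$ and $B_2=E\times E[2]$. Since $\sum\alpha_ix_i^2=\sum\alpha_iy_i^2=0$, we have
$$2\lambda=\sum\alpha_i(x_i+y_i)^2=-\sum\alpha_i(x_i-y_i)^2.$$
So $\lambda$ vanishes doubly on both components $\theta=\pm\theta'$ of $\varpi^*D$. Hence $\operatorname{div}\lambda\ge2\varpi^*D-B_1-B_2$. The right side is numerically trivial, so equality holds.

The expression in parentheses in (5) has poles at most $B_1+3B_2$. Therefore $\operatorname{div}f\ge\varpi^*(2G-6D)$. The functions (5) are Galois invariant and form a space of dimension seven. Lemma 3.1 finishes the proof. ∎

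Let $X$ be given by (5), so that $k(X)=k(P)(\sqrt f)$. On $F^3$, where $F=k(t)$, define
$$\langle u,u'\rangle=\sum\alpha_it_iu_iu_i',\qquad Q(u)=\langle u,u\rangle,$$
$$a(u)=\langle u,m\rangle,\qquad b(u)=\sum\alpha_it_i^2u_i^2,$$
where $m=(m_1,m_2,m_3)$. The vector $o=(1,1,1)$ is isotropic. Let $\mathcal U$ be the affine conic
$$Q(u)=0,\qquad\langle u,o\rangle=1.$$
Define a pair by
$$f_1=N\cdot(a(u)+\varepsilon w),\qquad Z_1=\{(u,w):u\in\mathcal U,\ w^2=Nb(u),\ f_1\ne0\}.$$

**Lemma 3.3.** $\mathfrak t(X)\cong\mathfrak t(Z_1,f_1)$.

*Proof.* The $t_i$ are distinct, so the projective conics $Q=0$ and $b=0$ meet transversally. Hence the curve $w^2=Nb(u)$ over $\mathcal U$ is integral.

The functions $u_i=x_i/(y_i\lambda)$ and $w=y_1y_2y_3/\lambda$ lie in $k(P)$. They satisfy
$$Q(u)=0,\qquad\langle u,o\rangle=1,\qquad b(u)=\lambda^{-2},\qquad w^2=Nb(u).$$
Adjoining $y_1,y_2,y_3$ to $k(t,u,w)$ gives $k(E\times E)$, by an extension of degree at most eight. So $k(t,u,w)=k(P)$, and this is the function field of $Z_1$.

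Finally $f=(w/N)^2f_1$, and $\mathfrak t(P)=0$ because $P$ is ruled. ∎

**Lemma 3.4.** *Let $V=(V_1,V_2,V_3)$ be as in §1. The map $r\mapsto-V/(2N)$ is an isomorphism $\mathbb A^1_F\to\mathcal U$, and $\sum\alpha_iV_i^2=4L_1L_2L_3$.*

*Proof.* Put $s=r-t^2+(e_1+e_2+e_3)t$, so that $L_i=s+N/t_i$. Put $\tau=t_1+t_2+t_3$. Expanding gives
$$V=s^2o+2s\mu+N\nu,\qquad\mu_i=N/t_i,\quad\nu_i=\tau-2t_i.$$
For $j=-1,0,1,2,3$, the sum $\sum\alpha_it_i^j$ equals $1/N,0,0,1,\tau$ respectively. It follows that the only nonzero pairings among $o,\mu,\nu$ are
$$\langle\mu,\mu\rangle=N,\qquad\langle o,\nu\rangle=-2.$$
So these three vectors form a basis. A vector whose pairing with $o$ is $-2N$ has the form $\beta o+2s\mu+N\nu$, and it is isotropic exactly when $\beta=s^2$. This proves the first assertion.

As a polynomial in $s$, the sum $\sum\alpha_iV_i^2$ has leading term $4s^3$. Where some $L_i$ vanishes, the three squares $V_j^2$ are equal, so the sum vanishes. These are three distinct values of $s$, which proves the second assertion. ∎

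## 4. The K3 surface

Put $c=\varepsilon^2N$ and
$$H(u)=b(u)-2a(u)+c,\qquad H^*(u)=\sum\alpha_i(u_i-m_i)^2-c.$$
Define a second pair by
$$f_2=N\langle u,o\rangle,\qquad Z_2=\{u:Q(u)=H^*(u)=0,\ f_2\ne0\}.$$

**Proposition 4.1.** $\mathfrak t(Z_1,f_1)\cong\mathfrak t(Z_2,f_2)$.

*Proof.* We apply Lemma 2.2. Choose $O$ to contain $t$, all the coefficients, $\sqrt{-1}$ and $\sqrt2$. Invert $2$, the $\alpha_i$, the $t_i$, and also $\varepsilon$ if it is nonzero. Fix a homomorphism $O\to\mathbb F_q$. All error terms $O(1)$ below have absolute bounds.

Let $\mathcal N$ be the set of nonzero isotropic vectors in $\mathbb F_q^3$. Choose coordinates $z_0,z_1,z_2$ in which
$$Q=d(z_0z_2-z_1^2),\qquad\langle\,\cdot\,,o\rangle=z_0.$$
Comparing determinants gives $\chi(d)=\chi(\alpha_1\alpha_2\alpha_3N)$. Define a function $\sigma$ on $\mathbb F_q^3$, zero outside $\mathcal N$, by
$$\sigma\big(s(\beta^2,\beta\gamma,\gamma^2)\big)=\chi(s).$$
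Then $\sigma(su)=\chi(s)\sigma(u)$, and $\sigma(u)=\chi(\langle u,o\rangle)$ on $\mathcal N\setminus\mathbb F_qo$.

For a polynomial $J$ of degree at most two, put $T(J)=\sum_{J(u)=0}\sigma(u)$. The line $\mathbb F_qo$ contributes at most $2$ in absolute value; if $J$ vanishes on the whole line, it contributes zero. Therefore
$$S_1(Z_2,f_2)=\chi(N)T(H^*)+O(1).\tag{6}$$
Every other point of $\mathcal N$ is uniquely $u/v$ with $u\in\mathcal U(\mathbb F_q)$ and $v\neq0$. So
$$T(H)=\sum_{u\in\mathcal U(\mathbb F_q)}\ \sum_{cv^2-2a(u)v+b(u)=0}\chi(v)+O(1).\tag{7}$$

*Step 1: the bigonal identity.* For all $A,B\in\mathbb F_q$,
$$\sum_{w^2=B}\chi(A+w)=\sum_{w'^2=A^2-B}\chi\big(2(A+w')\big).\tag{8}$$
This is immediate if $B(A^2-B)=0$, so assume otherwise. If $B$ or $A^2-B$ is a nonsquare, each side is empty or consists of two opposite terms. If both are squares, all four terms agree, because
$$(A+w+w')^2=2(A+w)(A+w').$$

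Suppose $\varepsilon\ne0$. Apply (8) with $A=a(u)$ and $B=cb(u)$. The roots in (7) are $v=(a(u)+w')/c$, and $2Nc$ is a square. We obtain
$$S_1(Z_1,f_1)=T(H)+O(1).$$

Suppose $\varepsilon=0$. The inner sum in (7) is $\chi(a(u)b(u))$. The fibre of $Z_1$ over $u$ contributes $\chi(Na(u))\big(1+\chi(Nb(u))\big)$. Hence
$$S_1(Z_1,f_1)=T(H)+\sum_{u\in\mathcal U(\mathbb F_q)}\chi(Na(u))+O(1).$$
By Lemma 3.4, the extra term is the character sum of a polynomial of degree at most two in one variable. Over the fields $\mathbb F_{q^n}$ it is $O(1)$ or $(\pm q)^n+O(1)$, so it is negligible.

*Step 2: the Fourier transform of $\sigma$.* This is the $\mathfrak{sl}_2$ case of Lusztig's Fourier invariance of cuspidal functions [Lu]. We prove it directly.

Fix a nontrivial additive character $\psi$, and let $\mathfrak g=\sum\chi(s)\psi(s)$. Then $\mathfrak g^2=q$. If $u$ has coordinates $(z_0,z_1,z_2)$, summing over each line of $\mathcal N$ gives
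$$\sum_{u'}\sigma(u')\psi(2\langle u,u'\rangle)=\chi(d)\,\mathfrak g\sum_{(\beta:\gamma)\in\mathbb P^1(\mathbb F_q)}\chi(z_2\beta^2-2z_1\beta\gamma+z_0\gamma^2).$$
The last sum vanishes if the binary form is zero or nondegenerate. The form has rank one exactly when $u\in\mathcal N$, and then the sum is $q\sigma(u)$. Replacing $u'$ by $su'$, we get for every $s\ne0$
$$\sigma(u)=\frac{\chi(ds)}{\mathfrak gq}\sum_{u'}\sigma(u')\psi(2s\langle u,u'\rangle).\tag{9}$$

*Step 3: completing the square.* Since $\sum\sigma(u)=0$, we have
$$qT(H)=\sum_{s\ne0}\sum_u\sigma(u)\psi(sH(u)).$$
Insert (9), and use
$$H(u)+2\langle u,u'\rangle=\sum\alpha_i(t_iu_i+u_i'-m_i)^2-H^*(u').$$
The sum over $u\in\mathbb F_q^3$ is then a product of three Gauss sums. It equals $\chi(s^3\alpha_1\alpha_2\alpha_3)\,\mathfrak g^3\,\psi(-sH^*(u'))$. Consequently
$$qT(H)=\chi(N)\sum_{s\ne0}\sum_{u'}\sigma(u')\psi(-sH^*(u'))=\chi(N)\,qT(H^*).$$

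Combine this with (6) and Step 1, over every $\mathbb F_{q^n}$. The sequence $S_n(Z_1,f_1)-S_n(Z_2,f_2)$ is negligible, as required. ∎

**Proposition 4.2.** *Let $X$ be a BCH surface with $p\ne2,3$. If $\mathfrak t(X)\ne0$, then (2) defines an elliptic K3 surface $Y$, and $\mathfrak t(X)\cong\mathfrak t(Y)$.*

*Proof.* By Lemma 3.4, the isotropic vectors with $\langle u,o\rangle\ne0$ are parametrized by $u=\kappa V$ with $\kappa\ne0$. The same lemma gives $H^*(\kappa V)=\Phi$ and $f_2=-2N^2\kappa$. Thus, up to multiplying $f_2$ by a square, $(Z_2,f_2)$ is the generic fibre over the $t$-line of
$$(\Sigma,\kappa),\qquad\Sigma=\{(r,t,\kappa):\Phi=0,\ \kappa\ne0\}.$$

The leading term of $\Phi$ in $r$ is $4\kappa^2r^3$. So every component of $\Sigma$ dominates both the $t$-line and the $\kappa$-line. We may therefore compute the anti-invariant motive from either fibration. By Lemma 3.3 and Proposition 4.1,
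$$\mathfrak t(X)\cong\mathfrak t(C,\kappa),$$
where $C$ is the cubic (1) over $k(\kappa)$.

If the projective closure of $C$ were not smooth, its geometric components would be rational. Lemma 2.1 would then give $\mathfrak t(X)=0$. So it is smooth, and its Jacobian is $y^2=x^3-27c_4x-54c_6$ [Fi, Theorem 4.4]. The variety $\operatorname{Pr}(C,\kappa)$ is the quadratic twist of this Jacobian by $\kappa$, which is (2).

The curve (2) is also the Prym variety of its own double cover of the $x$-line. Since $k(\kappa,x)$ is rational, Lemma 2.1 gives $\mathfrak t(X)\cong\mathfrak t(Y)$.

It remains to see that $Y$ is a K3 surface. The invariant $c_j$ has degree $j$ in the coefficients of the cubic, so $\deg_\kappa c_j\le2j$. A linear substitution multiplies $c_j$ by the $j$-th power of its determinant. By (1), the substitution $r\mapsto\kappa^{-1/2}r$ leaves the coefficients of $\Phi$ in $k[\kappa^{1/2}]$. Hence $\kappa^{-2}c_4$ and $\kappa^{-3}c_6$ are polynomials, of degrees at most $6$ and $9$.

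The relatively minimal elliptic surface $Y$ therefore has $\chi(\mathcal O_Y)\le2$. If $\chi(\mathcal O_Y)\le1$, then $Y$ is rational or a product with $\mathbb P^1$, and $\mathfrak t(Y)=0$. So $\chi(\mathcal O_Y)=2$, and $Y$ is a K3 surface. ∎

## 5. Specialization

Let $R$ be a complete discrete valuation ring with fraction field $K$ of characteristic zero and algebraically closed residue field $k$ of characteristic $p>0$. An *RDP model* is a flat projective $R$-scheme whose geometric fibres are integral surfaces with at most rational double points.

**Theorem 5.1.** *Let $\mathcal X$ be an RDP model. Suppose that $\mathfrak t(\mathcal X_{\bar K})\cong\mathfrak t(Y)$ for an elliptic K3 surface $Y$ with a section. Then either $\mathfrak t(\mathcal X_k)=0$, or $\mathfrak t(\mathcal X_k)\cong\mathfrak t(Y_0)$ for an elliptic K3 surface $Y_0/k$ with a section.*

We do not assume that $Y$ has potentially good reduction. The proof specializes zero-cycles along valuations, in the spirit of the birational motives of Kahn and Sujatha [KS].

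Call a discrete valuation $w$ on the function field of a surface over $K$ *divisorial* if it extends the valuation of $K$ and its residue field $k(w)$ has transcendence degree two over $k$. The special fibre of an RDP model $\mathcal S$ defines such a valuation $v_{\mathcal S}$.

We use a theorem of Abhyankar [Ab]. If a valuation of the fraction field of a regular local ring of dimension $n\ge2$ dominates that ring with residual transcendence degree $n-1$, then its residue field is ruled.

**Lemma 5.2.** *If $\mathcal S$ is an RDP model and $w\ne v_{\mathcal S}$ is divisorial, then $\mathfrak t(k(w))=0$.*

*Proof.* After a finite extension of $R$, the family has a simultaneous resolution that is a smooth proper algebraic space [Ar]. Its special fibre is irreducible. An extension of $w$ is therefore centred in codimension at least two. Apply Abhyankar's theorem on an étale chart. It shows that a finite extension of $k(w)$ is ruled. ∎

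A *Weierstrass family* is a family of pointed cubics given locally by Weierstrass equations. Singular fibres are allowed.

**Lemma 5.3.** *A Weierstrass family on the complement of finitely many closed points of $\mathbb P^1_R$ extends to $\mathbb P^1_R$.*

*Proof.* It suffices to extend from the punctured spectrum $U$ of the local ring at a missing point to its spectrum $B$. Since $\operatorname{Pic}U=0$, we can fix a generating invariant differential. Two systems of Weierstrass coordinates compatible with it differ by
$$x\mapsto x+r,\qquad y\mapsto y+sx+t.$$

We use a standard flat cover of the stack of cubics; see [Ma] for $p=2$. Let $U'\to U$ parametrize the compatible coordinates in which
$$a_1=a_3=a_6=0\quad(p\text{ odd}),\qquad a_2=a_4=a_6=0\quad(p=2).$$
This morphism is finite and faithfully flat. For odd $p$, it is given locally by a monic cubic in $r$. For $p=2$, give $s,r,t$ the weights $1,2,3$. The three equations then have leading forms
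$$3r-s^2,\qquad3r^2-2st,\qquad r^3-t^2.$$
These have only the trivial common zero in characteristics $0$ and $2$. They therefore form a regular sequence whose quotient is free of rank eight over $\mathbb Z_{(2)}$. So $U'\to U$ is locally free of rank eight.

The direct image of $\mathcal O_{U'}$ on $B$ is coherent and reflexive. It is free because $B$ is regular of dimension two. Thus $U'$ extends to a finite faithfully flat $B'\to B$. On every fibre power of $B'$ over $B$, functions defined over $U$ extend uniquely.

It follows that the Weierstrass equation over $U'$ extends to $B'$. The descent datum is a triple of functions $(r,s,t)$ on $U'\times_UU'$. It extends to $B'\times_BB'$ and still satisfies the cocycle condition. Descent is effective because the zero section gives a relatively ample divisor. ∎

**Lemma 5.4.** *Let $Y\to\mathbb P^1_K$ be an elliptic K3 surface with a section, and let $\tau$ be a coordinate on the base. Let $w$ be a divisorial valuation of $K(Y)$ that restricts to the Gauss valuation $v$ of $K(\tau)$. If $\mathfrak t(k(w))\ne0$, then $K(Y)$ has an RDP model whose special fibre resolves to an elliptic K3 surface with a section.*

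*Proof.* Let $\mathcal E$ be the generic fibre over $M=K(\tau)$. We first show that it has good reduction at $v$.

Choose a finite Galois extension $M'/M$ over which $\mathcal E$ has good or split multiplicative reduction at the places above $v$. Extend $w$ to a valuation $w'$ of $M'(\mathcal E)$, and let $v'$ be its restriction to $M'$. The field $k(w')$ is not ruled, because $\mathfrak t(k(w))\ne0$.

Consider the centre of $w'$ on the minimal regular model of $\mathcal E$ at $v'$. By Abhyankar's theorem it is not a closed point. Nor is it the generic point of a rational component. So the reduction at $v'$ is an elliptic curve $\mathcal E_0$, and $w'$ is the valuation along it.

The inertia group $I$ of $v'$ in $\operatorname{Gal}(M'/M)$ acts on $\mathcal E_0$ over $k(v')$, fixing the origin, and $k(w)\subset k(w')^I$. If this action were nontrivial, $\mathcal E_0/I$ would be a rational curve, and $\mathfrak t(k(w))$ would vanish. So the action is trivial. Reduction is injective on prime-to-$p$ torsion, so the $\ell$-adic Tate module of $\mathcal E$ is unramified at $v$. By the Néron–Ogg–Shafarevich criterion [BLR, 7.4, Theorem 5], $\mathcal E$ has good reduction at $v$. The valuation $w$ is the valuation along that reduction.

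Spread out this smooth model and glue it to the minimal Weierstrass model of $Y$ over $\mathbb P^1_K$. This gives a Weierstrass family away from finitely many closed points of $\mathbb P^1_R$. By Lemma 5.3 it extends to $\mathcal W\to\mathbb P^1_R$.

The fundamental line bundle has degree two on $\mathbb P^1_K$, and hence on $\mathbb P^1_k$. The Weierstrass surface $\mathcal W_k$ has smooth generic fibre and function field $k(w)$. If it were not minimal, the associated minimal elliptic surface would have $\chi(\mathcal O)\le1$, giving $\mathfrak t(k(w))=0$. So it is minimal. It therefore has only rational double points, and its resolution is a K3 surface. ∎

*Proof of Theorem 5.1.* Write $X=\mathcal X_K$ and $X_0=\mathcal X_k$. After a finite extension of $K$, the surface $Y$, its fibration and its section are defined over $K$. So are mutually inverse classes
$$\Gamma\in A(Y,K(X)),\qquad\Gamma'\in A(X,K(Y)).$$

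For a discretely valued extension $(M,w)$ of $K$, specialization of zero-cycles on $\mathcal X$ [Fu, §20.3] induces
$$\operatorname{sp}_w:A(X,M)\to A(X_0,k(w)).$$
Indeed, a cycle supported over a curve of $X$ specializes to a cycle supported over a curve of $X_0$. These maps commute with extensions of valued fields and send rational points to their reductions.

Let $\Omega=\overline{K(X)}$, and extend $v_{\mathcal X}$ to $\Omega$. The residue field $\Omega_0$ is an algebraic closure of $k(X_0)$. Write $\Gamma_\Omega=\sum n_i[y_i]$, with embeddings $y_i:K(Y)\to\Omega$. Each $y_i$ induces a divisorial valuation $w_i$ of $K(Y)$ and an embedding $\bar y_i:k(w_i)\to\Omega_0$. Specializing (4) gives
$$[\eta_{X_0}]=\sum n_i\,\bar y_i^*\operatorname{sp}_{w_i}(\Gamma')\quad\text{in }A(X_0,\Omega_0),\tag{10}$$
where $\eta_{X_0}$ is the generic point. By (3), $\operatorname{sp}_{w_i}(\Gamma')$ is a morphism $\mathfrak t(k(w_i))\to\mathfrak t(X_0)$. If every $\mathfrak t(k(w_i))$ vanishes, (10) shows that $\mathfrak t(X_0)=0$.

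Otherwise we apply Lemma 5.4, and for this we need the $w_i$ to restrict to Gauss valuations. The valuation induced by $y_i$ on $\bar K(\tau)$ has a transcendental residue extension and the same value group as $\bar K$. Factor a function with transcendental residue into linear factors. This shows that some $(\tau-a_i)/b_i$, with $a_i,b_i\in\bar K$, has transcendental residue. The valuation is the Gauss valuation in that coordinate. Enlarge $K$ to contain all the $a_i$ and $b_i$. The residue fields $k(w_i)$ only grow by finite extensions, so some $\mathfrak t(k(w_i))$ remains nonzero.

Lemma 5.4 now gives an RDP model $\mathcal W$ of $K(Y)$, whose special fibre resolves to an elliptic K3 surface $Y_0$ with a section. Specializing on the two models gives
$$\Gamma_0:\mathfrak t(X_0)\to\mathfrak t(Y_0),\qquad\Gamma_0':\mathfrak t(Y_0)\to\mathfrak t(X_0).$$

By Lemma 5.2, only the terms with $w_i=v_{\mathcal W}$ survive in (10). These are exactly the $y_i$ that reduce to points over the generic point of $\mathcal W_k$. Hence
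$$(\Gamma_0)_{\Omega_0}=\sum_{w_i=v_{\mathcal W}}n_i[\bar y_i].$$
By (4), equation (10) says that $\Gamma_0'\circ\Gamma_0=\mathrm{id}$. This deduction used only that $\mathcal X$ and $\mathcal W$ are RDP models. Exchanging them gives $\Gamma_0\circ\Gamma_0'=\mathrm{id}$. ∎

## 6. Proofs of the main results

**Theorem A.** In characteristic zero, $p_g=1$ implies $\mathfrak t(X)\ne0$. So Proposition 4.2 proves the theorem for BCH surfaces when $p\ne2,3$.

Let $p>0$ be arbitrary. Lift $E$ to the Witt ring $W(k)$, which also lifts $P$ and $\mathcal L$. By Lemma 3.1 and cohomology and base change, the sections $g$ and $f$ lift. Having at most rational double points is an open condition in a proper flat family. So the lifted double cover is an RDP model whose geometric generic fibre resolves to a BCH surface. Apply the characteristic zero case and Theorem 5.1. The last assertion of Theorem A follows from Theorem 5.1 in the same way.

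The statements about Picard numbers hold because the realization of $\mathfrak t$ has dimension $b_2-\rho$. ∎

**Theorem B.** For K3 surfaces over finitely generated fields, the Tate conjecture holds in every characteristic. See [MP] for $p\ne2$, and [KM], with the correction in [IIK], for $p=2$. Their $H^2$ is semisimple, by the Kuga–Satake construction in those papers and semisimplicity for abelian varieties.

Decompose
$$H^2(X_{\bar k_0},\mathbb Q_\ell(1))=\big(\operatorname{NS}(X_{\bar k_0})\otimes\mathbb Q_\ell\big)\oplus T_\ell(X).$$
By Theorem A, either $T_\ell(X)=0$, or an algebraic correspondence identifies it with $T_\ell(Y)$. The surface $Y$ and the correspondence are defined over a finite extension of $k_0$. So $T_\ell(X)$ is semisimple and has no nonzero vector fixed by an open subgroup. The Galois action on the first summand has finite image, and taking traces of divisors proves (1).

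For (2), the Albanese variety of $X_{\bar k_0}$ is an elliptic curve $E'$. The decomposition in [KMP] writes the motive of $X_{\bar k_0}$ as a sum of $\mathfrak t(X)$ and Tate twists of $\mathbf 1$ and $h_1(E')$. The even cohomology of the square thus comes from Tate twists of
$$\mathbf 1,\qquad h_1(E')^{\otimes2},\qquad\mathfrak t(X),\qquad\mathfrak t(X)^{\otimes2}.\tag{11}$$
Each of these is zero or a summand of the motive of $E'\times E'$ or of $Y\times Y$. Over finite fields, the Tate conjecture holds in every codimension for the first product by [Ta] and for the second by [IIK]. This proves (2) over a finite extension of $k_0$. Averaging cycles gives it over $k_0$. ∎

**Corollary C.** The Hodge classes in the first three motives of (11) are algebraic by the Lefschetz $(1,1)$ theorem. So the Hodge conjectures for $X\times X$ and $Y\times Y$ both reduce to the same statement about $\mathfrak t(X)^{\otimes2}\cong\mathfrak t(Y)^{\otimes2}$. When the endomorphism field is CM, the conjecture for $Y\times Y$ is a theorem of Buskin [Bu]. ∎

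## References

- [Ab] S. Abhyankar, *On the valuations centered in a local domain*, Amer. J. Math. 78 (1956).
- [Ar] M. Artin, *Algebraic construction of Brieskorn's resolutions*, J. Algebra 29 (1974).
- [Ba] W. Barth, *Abelian surfaces with (1,2)-polarization*, Adv. Stud. Pure Math. 10 (1987).
- [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- [Bu] N. Buskin, *Every rational Hodge isometry between two K3 surfaces is algebraic*, J. Reine Angew. Math. 755 (2019).
- [Ca] F. Catanese, *On a class of surfaces of general type*, in Algebraic Surfaces (CIME 1977), Liguori, 1981.
- [FW] G. Faltings, G. Wüstholz et al., *Rational Points*, Vieweg, 1984.
- [Fi] T. Fisher, *The invariants of a genus one curve*, Proc. London Math. Soc. 97 (2008).
- [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [GY] H. Guo, Z. Yang, *The Tate conjecture for surfaces of geometric genus one—embracing singularities*, arXiv:2501.18541.
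- [HYZ] P. Hamacher, Z. Yang, X. Zhao, *On the Tate conjecture for divisors on varieties with $h^{2,0}=1$ in positive characteristics*, arXiv:2207.11904.
- [Ho] E. Horikawa, *Algebraic surfaces of general type with small $c_1^2$, V*, J. Fac. Sci. Univ. Tokyo 28 (1981).
- [IIK] K. Ito, T. Ito, T. Koshikawa, *CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture*, Forum Math. Sigma 9 (2021).
- [Ka] B. Kahn, *A motivic formula for the L-function of an abelian variety over a function field*, arXiv:1401.6847.
- [KMP] B. Kahn, J. Murre, C. Pedrini, *On the transcendental part of the motive of a surface*, in Algebraic Cycles and Motives II, Cambridge, 2007.
- [KS] B. Kahn, R. Sujatha, *Birational motives I: pure birational motives*, Ann. K-Theory 1 (2016).
- [KM] W. Kim, K. Madapusi Pera, *2-adic integral canonical models*, Forum Math. Sigma 4 (2016).
- [LL] P. Lewis, C. Lyons, *Some results on surfaces with $p_g=q=1$ and $K^2=2$*, arXiv:1508.01863.
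- [Lu] G. Lusztig, *Fourier transforms on a semisimple Lie algebra over $\mathbb F_q$*, Lecture Notes in Math. 1271 (1987).
- [MP] K. Madapusi Pera, *The Tate conjecture for K3 surfaces in odd characteristic*, Invent. Math. 201 (2015).
- [Ma] A. Mathew, *The homology of tmf*, Homology Homotopy Appl. 18 (2016).
- [Moo] B. Moonen, *On the Tate and Mumford–Tate conjectures in codimension 1 for varieties with $h^{2,0}=1$*, Duke Math. J. 166 (2017).
- [Mor] D. Morrison, *Isogenies between algebraic surfaces with geometric genus one*, Tokyo J. Math. 10 (1987).
- [Pa] S. Pantazis, *Prym varieties and the geodesic flow on SO(n)*, Math. Ann. 273 (1986).
- [Ta] J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. 2 (1966).
- [Za] Yu. Zarhin, *Endomorphisms of abelian varieties over fields of finite characteristic*, Math. USSR Izv. 9 (1975); *Abelian varieties in characteristic p*, Math. Notes 19 (1976).
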